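\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thm_global}}
\newtheorem*{thmB}{Theorem \ref{thm_wlc}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HC}{\mathbb{H}^2_{\CC}}
\newcommand{\dHC}{\partial_\infty\mathbb{H}^2_{\CC}}
\newcommand{\cHC}{\overline{\mathbb{H}^2_{\CC}}}
\newcommand{\PU}{\mathrm{PU}(2,1)}
\newcommand{\Dev}{\mathrm{Dev}}
\newcommand{\bs}{\backslash}

\title{A global spherical CR Dehn surgery theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We start from a spherical CR uniformization of a 3-manifold by a geometrically finite group with cyclic cusps. We deform it through spherical CR structures with singularities of Dehn surgery type, whose holonomies are representations of that group. We prove that every non-singular structure reached in this way is uniformizable. The deformation need not be small, the cone angles are arbitrary, and the intermediate holonomies need not be discrete. The proof uses no fundamental domain: it rests on the fact that a strictly pseudoconvex hypersurface which bounds a compact complex hyperbolic orbifold keeps bounding one along any such deformation. As applications, we uniformize the Dehn surgeries of the Whitehead link complement with two small positive slopes, and we prove a conjecture of Acosta on the surgery of slope $-\frac13$.
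\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This article is about geometric structures on 3-manifolds and their relation with discrete groups of complex hyperbolic isometries. A spherical CR structure is a geometric structure modelled on the sphere $\dHC$ with the group $\PU$. It is \emph{uniformizable} if it is the manifold at infinity $\Gamma\bs\Omega_\Gamma$ of a discrete group $\Gamma<\PU$, where $\Omega_\Gamma$ is the set of discontinuity. Having a spherical CR structure is a matter of gluing charts. Uniformizability is a global property, and it is much harder to establish.

The first uniformizations of hyperbolic 3-manifolds are due to Schwartz \cite{Sch03,Sch07}. Deraux and Falbel uniformize the Figure Eight knot complement in \cite{DF}, and Parker and Will give a second uniformization of the Whitehead link complement in \cite{PW}. For recent examples, see Ma and Xie \cite{MX} and Quijas-Aceves \cite{QA}. The usual method is to build an explicit fundamental domain in $\HC$ and to control all the intersections of its faces.

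Following Thurston \cite{Thu}, one can also try to obtain new uniformizations by Dehn surgery. Three general results are available.
\begin{itemize}
\item Schwartz \cite{Sch07} obtains uniformizations of Dehn surgeries, under a porosity hypothesis on the limit set and a convergence hypothesis on the peripheral groups.
\item Acosta \cite{Aco16} needs neither hypothesis, but his structures are not known to be uniformizable.
\item Weisman \cite{Wei} shows that a deformation of a geometrically finite group remains geometrically finite if the peripheral subgroups converge strongly. He suggests applying this to Acosta's representations, and he leaves open the topology of the quotients.
\end{itemize}
All three concern an unspecified neighborhood of the initial representation. In \cite{Aco19}, Acosta asks how far the surgery structures extend for the Whitehead link, and whether they are uniformizable. He answers both questions for a sequence of slopes on one cusp, by deforming a Ford domain along a line of parameters.

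Our aim is to answer the second question in general, and for deformations of any size. Let $M=\Gamma\bs\Omega_\Gamma$ be a uniformization. We consider \emph{surgery structures}: they are spherical CR structures whose holonomy is a representation of $\Gamma$, and in which each cusp of $M$ is replaced by a cusp, a solid torus, or a tube around a singular circle. Such a structure is \emph{non-singular} if all its singularities are removable. It is then a spherical CR structure on $M$ or on a Dehn surgery of $M$. The definitions are given in Section \ref{sect_structures}.

\begin{thmA}
Let $\Gamma<\PU$ be geometrically finite with cyclic cusps, acting freely on $\Omega_\Gamma\neq\emptyset$. Every non-singular surgery structure that is joined to $\Gamma\bs\Omega_\Gamma$ by a path of surgery structures is uniformizable, by a geometrically finite group.
\end{thmA}

Thus, as long as the structure on the 3-manifold can be deformed, discreteness follows with no further verification. This is not a statement about limits of discrete groups. A path leading to a Dehn surgery typically goes through cone structures, most of which have non-discrete holonomy.

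For small deformations we obtain a surgery theorem that gives uniformizations with neither a porosity nor a geometric convergence hypothesis (Theorem \ref{thm_local}). We apply it to the Whitehead link complement $WLC$. We use the slopes of \cite{Aco19}, for which the meridian has slope $0$, and the groups $\Gamma(\alpha)$ of Parker and Will, recalled in Section \ref{sect_wlc}.

\begin{thmB}
\begin{enumerate}
\item There is $\delta>0$ such that the surgery of $WLC$ on both cusps, with any two rational slopes in $]0,\delta[$, is uniformizable.
\item For every $n\geq4$, the surgery of $WLC$ of slope $\frac1{n-3}$ on one cusp has an open interval of slopes on its remaining cusp for which all the surgeries are uniformizable.
\item For every $\alpha\in\,]0,\alpha_{\lim}[$, the group $\Gamma(\alpha)$ uniformizes the surgery of $WLC$ of slope $-\frac13$ on one cusp.
\end{enumerate}
\end{thmB}

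The manifolds of the first point are closed, and hyperbolic if $\delta$ is small. For $n=4$, the second point concerns the surgeries of the Figure Eight knot considered in \cite{Aco16}. The third point is conjectured in \cite{Aco19}. We do not compute $\delta$, so the first question of Acosta remains open. Theorem \ref{thm_global} shows that an answer to it would give uniformizations as well.

The scheme of the proof, an open and closed argument along a deformation of cone structures, is the one of the orbifold theorem \cite{BLP} and of Hodgson and Kerckhoff \cite{HK}. A main difficulty there is that the singular locus may collide with itself when the angles exceed $\pi$. Here we deform a 4-dimensional filling, and we cut off the boundary at infinity, the cusps and the singular locus with a single strictly pseudoconvex hypersurface. Pseudoconvexity prevents collisions, whatever the angles.

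\paragraph{Outline of the article}
Part \ref{part_background} contains the geometric background: discrete groups, pseudoconvex hypersurfaces, and a family of models that treats parabolic, loxodromic and elliptic ends at the same time. In Part \ref{part_structures} we define surgery structures and deform them locally. Part \ref{part_global} is the core of the article. We state the results and the strategy in Section \ref{sect_strategy}, and we prove them in Sections \ref{sect_hypersurface} to \ref{sect_wlc}, admitting three conditions. These conditions are checked in Sections \ref{sect_UC}, \ref{sect_BV} and \ref{sect_NC}.

\part{Geometric background}\label{part_background}

\section{The complex hyperbolic plane and its discrete groups}

In this section we fix notation and recall two standard tools. A reference for complex hyperbolic geometry is \cite{Gol}.

\subsection{Notation}
Let $\langle\cdot,\cdot\rangle$ be a Hermitian form of signature $(2,1)$ on $\CC^3$, linear in the first variable. The negative lines form the ball $\HC\subset\CC\mathbb{P}^2$, the null lines form $\dHC$, and $\cHC$ is their union. We write $G=\PU$. An element of $G$ is \emph{horizontal unipotent} if it equals $[\exp X]$ with $X^3=0\neq X^2$. An elliptic element has \emph{type} $(\theta_1,\theta_2)$, where $|\theta_i|\leq\frac12$, if it is conjugate to
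\[(z_1,z_2)\mapsto(e^{2i\pi\theta_1}z_1,e^{2i\pi\theta_2}z_2)\]
in the ball model. Continuity of a family of maps always refers to $C^\infty$ convergence on compact sets.

\subsection{Geometrically finite groups}

\begin{defn}\label{defn_gf}
A discrete group $\Gamma<G$ is \emph{geometrically finite with cyclic cusps} if there are parabolic elements $\gamma_1,\dots,\gamma_k\in\Gamma$, with $k\geq0$ and fixed points $\xi_1,\dots,\xi_k$, such that the following holds. The space $\Gamma\bs(\HC\cup\Omega_\Gamma)$ is the union of a compact set and of $k$ disjoint closed sets. The $j$-th one is a neighborhood of infinity in $\langle\gamma_j\rangle\bs(\cHC\setminus\{\xi_j\})$, embedded by the natural projection.
\end{defn}

\begin{rem}\label{rem_gf}
By Bowditch \cite{Bow}, this holds if and only if the thick part of the convex core is compact and the maximal parabolic subgroups are infinite cyclic. Such a group is finitely generated and hyperbolic relative to cyclic subgroups, so it is word hyperbolic. It is virtually torsion-free by Selberg's lemma.
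\end{rem}

\subsection{Deforming equivariant maps}
We will use the Ehresmann--Thurston principle \cite{Thu,CEG} in the following form, which allows finite stabilizers.

\begin{lemma}\label{lemma_ET}
Let a finitely generated group $\Gamma$ act properly on a manifold $V$. Let $K\subset V$ be compact, and let $F$ be a smooth $\rho_0$-equivariant map from $V$ to $\HC$ or to $\dHC$. For $\rho\in\mathrm{Hom}(\Gamma,G)$ close to $\rho_0$, there are $\rho$-equivariant maps $F_\rho$ with the same target, defined on a fixed invariant neighborhood of $K$, depending continuously on $\rho$, and such that $F_{\rho_0}=F$.
\end{lemma}
\begin{proof}
We set $F_\rho(x)=A_\rho(x)F(x)$, where $A_\rho$ takes values in $G$, $A_{\rho_0}=1$ and $A_\rho(\gamma x)=\rho(\gamma)A_\rho(x)\rho_0(\gamma)^{-1}$. Near a point of $V$, we can take for $A_\rho$ a constant that conjugates $\rho_0$ to $\rho$ on the finite stabilizer of the point. Two solutions $A,A'$ are patched by $A\exp(u\log(A^{-1}A'))$, where $u$ is an invariant cut-off function. Finitely many such steps cover $K$.
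\end{proof}

\section{Pseudoconvex immersions and their fillings}

We denote by $L_r$ the complex Hessian of a real function $r$. A real hypersurface is \emph{strictly pseudoconvex} if it is locally of the form $\{r=0\}$, with $dr\neq0$ and $L_r$ positive on the complex tangent line. We call $\{r<0\}$ its \emph{inner side}.

Let $\Gamma$ be a virtually torsion-free group acting freely, properly and cocompactly on a non-empty 3-manifold $\widehat N$ without boundary.

\begin{defn}
A \emph{pseudoconvex immersion} is a pair $(\rho,f)$, where $\rho\in\mathrm{Hom}(\Gamma,G)$ and $f:\widehat N\to\HC$ is a $\rho$-equivariant, strictly pseudoconvex immersion.

A \emph{filling} of $(\rho,f)$ consists of a contractible 4-manifold $\widehat Z$ with boundary $\widehat N$, a proper cocompact action of $\Gamma$ on $\widehat Z$ extending the given one, and a $\rho$-equivariant immersion $F:\widehat Z\to\HC$ that extends $f$ on its inner side.
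\end{defn}

We endow $\widehat Z$ with the metric and the complex structure pulled back by $F$. We do not ask $\rho$ to be discrete, nor $F$ to be injective.

\begin{lemma}\label{lemma_connected}
If $(\rho,f)$ has a filling, then $\widehat N$ is connected.
\end{lemma}
\begin{proof}
Let $\Gamma'<\Gamma$ be torsion-free of finite index. Then $Z=\Gamma'\bs\widehat Z$ is a compact connected complex surface with strictly pseudoconvex boundary. By Bogomolov and de Oliveira \cite{BO}, it is diffeomorphic to a blow-up of a Stein domain, so it is made of handles of index at most $2$. Hence $\partial Z$ is connected and $\pi_1(\partial Z)\to\pi_1(Z)$ is onto.
\end{proof}

\section{Models for the ends}\label{sect_models}

We now describe the quotients of $\cHC$ by cyclic groups, and their singular versions, as domains in one fixed complex manifold. The coordinates are the complex time of a one-parameter group and a first integral of this group.

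\subsection{Definition}
\begin{defn}
A \emph{model} is a triple $(X,e,v)$, with $X\in\mathfrak u(2,1)$ and $e,v\in\CC^3$, such that:
\begin{enumerate}
\item $Xe=0$, $\langle v,v\rangle<0$, and $(e,v,Xv)$ is a basis of $\CC^3$;
\item either $\langle e,e\rangle>0$, or $X^3=0\neq X^2$.
\end{enumerate}
Its \emph{holonomy} is $g=[\exp X]\in G$.
\end{defn}

\begin{notat}
For $(\zeta,\tau)\in\CC^2$, we write $y=\mathrm{Im}\,\tau$ and
\[\Phi(\zeta,\tau)=[\exp(\tau X)v+\zeta e],\qquad \psi(\zeta,\tau)=|\zeta|^2+y^2 .\]
The map $\Phi$ is a local biholomorphism, because $(e,v,Xv)$ is a basis. It satisfies $\Phi(\zeta,\tau+1)=g\,\Phi(\zeta,\tau)$. The operator $H=iX$ is self-adjoint and kills $e$. Hence the Hermitian square of $\exp(\tau X)v+\zeta e$ is $r=a(y)+b(\zeta)$, where
\[a(y)=\langle \exp(2yH)v,v\rangle,\qquad b(\zeta)=2\,\mathrm{Re}(\zeta\langle e,v\rangle)+|\zeta|^2\langle e,e\rangle .\]
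Let $I\subset\RR$ be the component of $\{a+\inf b\leq0\}$ that contains $0$. We set
\[\widetilde Y=\{(\zeta,\tau)\mid y\in I,\ r\leq0\},\qquad Y=\widetilde Y/\ZZ\subset\CC\times\CC/\ZZ,\]
and $\Sigma=\{(\zeta,y)\in\CC\times I\mid r=0\}$.
\end{notat}

The function $\psi$ is proper on $\CC\times\CC/\ZZ$, satisfies $L_\psi>0$, and does not depend on the model.

\begin{lemma}\label{lemma_model}
The set $Y$ is a closed domain with smooth strictly pseudoconvex boundary $\partial Y=\Sigma\times\RR/\ZZ$. On compact sets, it depends continuously on the model. At a point of $\partial Y$, no convex combination of $dr$ and $d\psi$ vanishes.
\end{lemma}
\begin{proof}
Suppose first that $X$ is nilpotent. Then $e$ is null, $b$ is a non-zero linear function and $I=\RR$. The function $a$ is a quadratic polynomial with leading coefficient $2\langle Hv,Hv\rangle$. This is positive, since $Hv\in e^\perp\setminus\CC e$.

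Suppose now that $e$ is positive. Let $v'$ be the orthogonal projection of $v$ to $e^\perp$, and let $u=\exp(yH)v'$. Then $a_0:=a+\inf b$ equals $\langle u,u\rangle$. The vectors $u,Hu$ form a basis of $e^\perp$, which has signature $(1,1)$. Therefore
\[a_0a_0''-(a_0')^2=4\big(\langle u,u\rangle\langle Hu,Hu\rangle-\langle Hu,u\rangle^2\big)<0 .\]
So the zeros of $a_0$ are simple, and $\log(-a_0)$ is strictly concave in the interior of $I$.

In both cases, $\widetilde Y$ is open and closed in $\Phi^{-1}(\cHC)$, which gives the first assertion. The ends of $I$ vary continuously in $[-\infty,\infty]$: they are simple zeros of $a_0$ when they are finite, and $\inf b\to-\infty$ when $e$ tends to a null vector. This gives the second assertion.

Also in both cases, $a'$ changes sign at most once on $I$, from negative to positive. Hence $ya'(y)<0$ implies $a(y)\leq a(0)$.

Neither $dr$ nor $d\psi$ vanishes on $\partial Y$. Suppose that $d\psi=-\lambda\,dr$ at a point of $\partial Y$, with $\lambda>0$. Since $b$ is convex and $b(0)=0$, we have
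\[2|\zeta|^2=-\lambda\,db_\zeta(\zeta)\leq-\lambda\,b(\zeta),\qquad 2y^2=-\lambda\,ya'(y).\]
It follows that $b(\zeta)\leq0$ and $a(y)\leq a(0)$. So $r\leq a(0)=\langle v,v\rangle<0$, which is a contradiction.
\end{proof}

\subsection{The three kinds of models}\label{subsect_kinds}
If $X$ is nilpotent, then $\Phi$ is a biholomorphism onto $\CC\mathbb P^2\setminus\mathbb P(e^\perp)$. If $e$ is positive, then $X$ induces a non-zero vector field on the line $\mathbb P(e^\perp)$, which is a Killing field of the disk cut out by $\HC$. In this case $\tau$ is the coordinate on the universal cover of the line minus the zeros of the field, and $\zeta$ is an affine coordinate on each line through $[e]$. We obtain three cases.
\begin{enumerate}
\item \emph{Parabolic models.} The element $g$ is parabolic, with fixed point $\xi$, and $\Phi$ identifies $Y$ with $\langle g\rangle\bs(\cHC\setminus\{\xi\})$. The surface $\Sigma$ is a plane. Every parabolic element is the holonomy of such a model, since it is horizontal unipotent or has a positive eigenvector.
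\item \emph{Loxodromic models.} The element $g$ is loxodromic, and $Y$ is the quotient by $\langle g\rangle$ of $\cHC$ minus the two fixed points. It is compact, and $\Sigma$ is a sphere.
\item \emph{Elliptic models.} In ball coordinates with $e=(1,0,0)$, the element $\exp(sX)$ acts by $(e^{2i\pi s\theta_1}z_1,e^{2i\pi s\theta_2}z_2)$, with $\theta_2\neq0$. The map $\Phi:\widetilde Y\to\cHC\setminus\{z_2=0\}$ is the universal cover, and $\Sigma$ is a plane.
\end{enumerate}

\begin{defn}
A model is \emph{non-singular} if it is parabolic, loxodromic, or elliptic with $(\theta_1,\theta_2)=\pm(\frac pn,\frac1n)$ for coprime integers $p$ and $n\geq1$.
\end{defn}

In the last case, $g$ has order $n$, the group $\langle g\rangle$ acts freely on $\dHC$, and $Y=\langle g\rangle\bs(\cHC\setminus\{z_2=0\})$. We \emph{complete} $Y$ into the orbifold $\langle g\rangle\bs\cHC$. This adds a circle to $\partial Y$.

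\begin{rem}
If $\theta_1=\frac pn$ and $\theta_2$ is arbitrary, then $\partial Y$ has a cone singularity of angle $2\pi n|\theta_2|$ along the missing circle.
\end{rem}

\part{Surgeries on a uniformization}\label{part_structures}

\section{Surgery structures}\label{sect_structures}

\subsection{The deformation space}
Let $\Gamma$ be geometrically finite with cyclic cusps $\gamma_1,\dots,\gamma_k$, acting freely on $\Omega_\Gamma\neq\emptyset$, and let $M=\Gamma\bs\Omega_\Gamma$. Choose a parabolic model with holonomy $\gamma_j$ for each $j$. If $\Delta_j\subset\Sigma_j$ are large smooth closed disks, the sets $(\Sigma_j\setminus\Delta_j)\times\RR/\ZZ$ are disjoint neighborhoods of the ends of $M$. Their complement $M_0$ is compact and is bounded by tori $T_j$. We denote by $\widehat M_0$ its preimage in $\Omega_\Gamma$, and by $\widehat T_j$ the boundary cylinder $\Phi_j(\partial\Delta_j\times\RR)$.

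From now on we regard $\widehat M_0$ as an abstract manifold with an action of $\Gamma$, and we let the other data vary.

\begin{defn}
A \emph{surgery structure} $\sigma$ consists of a representation $\rho:\Gamma\to G$, a $\rho$-equivariant immersion $\Dev:\widehat M_0\to\dHC$, and, for each $j$:
\begin{enumerate}
\item a model with holonomy $\rho(\gamma_j)$, and a smooth closed disk $\Delta_j\subset\Sigma_j$;
\item a diffeomorphism $\iota_j:\widehat T_j\to\partial\Delta_j\times\RR$ that conjugates $\gamma_j$ to the unit translation.
\end{enumerate}
We ask that $\Dev=\Phi_j\circ\iota_j$ on $\widehat T_j$, and that $\widehat M_0$ develops on the side of $\Delta_j\times\RR$. A \emph{path} of surgery structures is a family in which $\rho$, $\Dev$, the models and the maps $\iota_j$ vary continuously.
\end{defn}

\begin{notat}
Gluing the sets $(\Sigma_j\setminus\mathring\Delta_j)\times\RR/\ZZ$ to $M_0$ by the maps $\iota_j$ gives a spherical CR manifold $M(\sigma)$, with a natural $\Gamma$-cover $\widehat M(\sigma)$. We say that $\sigma$ is \emph{non-singular} if all its models are. Completing the elliptic models then gives a spherical CR manifold $\overline M(\sigma)$. We denote by $\sigma_0$ the initial structure, for which $M(\sigma_0)=M$.
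\end{notat}

\begin{rem}
We only consider representations of $\pi_1(M)$ that factor through $\Gamma$. For the Parker--Will uniformization, they form a whole component of the character variety, by Guilloux and Will \cite{GW}.
\end{rem}

\subsection{Expected Dehn surgeries}
Orient $\Sigma_j\subset\CC\times\RR$ by the normal pointing into $\{r<0\}$. Let $d_j\in H_1(T_j)$ be the class of $\partial\Delta_j$, and let $c_j$ be the class of the factor $\RR/\ZZ$. This basis is constant along paths.

\begin{prop}\label{prop_slopes}
Let $\sigma$ be non-singular. Then $\overline M(\sigma)$ is obtained from $M$ as follows. The $j$-th cusp is left unfilled if its model is parabolic. It is filled along $d_j$ if the model is loxodromic, and along $nc_j-pd_j$ if the model is elliptic with $(\theta_1,\theta_2)=\pm(\frac pn,\frac1n)$.
\end{prop}
\begin{proof}
In the first two cases, $\Sigma_j\setminus\Delta_j$ is respectively an annulus and a disk. In the third case, use the coordinates $\frac1{2\pi}(\arg z_1,\arg z_2)$ near the missing circle. We have $c_j=\pm(\frac pn,\frac1n)$. We also have $d_j=\pm(1,0)$ with the same sign, because $I$ is bounded below if $\theta_2>0$ and bounded above if $\theta_2<0$. So $nc_j-pd_j=\pm(0,1)$ is the meridian of the added circle.
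\end{proof}

\subsection{Small deformations}
The following proposition is essentially the surgery theorem of \cite{Aco16}.

\begin{prop}\label{prop_lift}
Consider a path of representations $\rho_t$, and of models with holonomies $\rho_t(\gamma_j)$, that starts at those of a surgery structure $\sigma$. If it stays close enough to its starting point, then it comes from a path of surgery structures starting at $\sigma$.
\end{prop}
\begin{proof}
Lemma \ref{lemma_ET} gives $\rho_t$-equivariant immersions of a neighborhood of $\widehat M_0$ in $\widehat M(\sigma)$. Near $\widehat T_j$, they lift uniquely by $\Phi_{j,t}$ to maps close to the inclusion. These lifts commute with the unit translation, so they embed a neighborhood of $T_j$ in $\partial Y_{j,t}$. The image contains a torus $\partial\Delta_{j,t}\times\RR/\ZZ$ close to the initial one and depending continuously on $t$. It remains to precompose with a small isotopy that moves $T_j$ to the preimage of this torus.
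\end{proof}

\part{Uniformization along a deformation}\label{part_global}

\section{Statements and strategy of proof}\label{sect_strategy}

\subsection{Statements}
We keep the notation of Section \ref{sect_structures}.

\begin{thm}\label{thm_global}
Let $\Gamma$ be geometrically finite with cyclic cusps, acting freely on $\Omega_\Gamma\neq\emptyset$. Let $\sigma$ be a non-singular surgery structure with holonomy $\rho$, joined to $\sigma_0$ by a path of surgery structures. Then $\rho(\Gamma)$ is discrete and geometrically finite, and there is an isomorphism of spherical CR manifolds
\[\overline M(\sigma)\simeq\rho(\Gamma)\bs\Omega_{\rho(\Gamma)} .\]
The kernel of $\rho$ is normally generated by the elements $\gamma_j^{n_j}$, where $j$ runs over the elliptic models and $n_j$ is the order of $\rho(\gamma_j)$.
\end{thm}

\begin{thm}\label{thm_local}
Suppose moreover that the $\gamma_j$ are horizontal unipotent. Then the inclusion has a neighborhood $\mathcal U$ in $\mathrm{Hom}(\Gamma,G)$ with the following property. Let $\rho\in\mathcal U$ be such that each $\rho(\gamma_j)$ is parabolic, loxodromic, or elliptic of type $\pm(\frac{p_j}{n_j},\frac1{n_j})$ with $p_j,n_j$ coprime. Then $\rho(\Gamma)$ uniformizes the surgery of $M$ described in Proposition \ref{prop_slopes}.
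\end{thm}

Both will follow from a statement about hypersurfaces.

\begin{thm}\label{thm_filling}
Let $\Gamma$ be a virtually torsion-free word hyperbolic group, and let $(\rho_t,f_t)_{t\in[0,1]}$ be a path of pseudoconvex immersions. If $(\rho_0,f_0)$ has a filling, then every $(\rho_t,f_t)$ has one.
\end{thm}

\subsection{Strategy of proof}
In Section \ref{sect_hypersurface} we thicken each $M(\sigma_t)$ into a 4-manifold $O_t$ that contains the far parts of the models, and whose other boundary component is compact and strictly pseudoconvex. Theorem \ref{thm_filling} fills this component. When $\sigma_t$ is non-singular, the result is a complete complex hyperbolic orbifold.

In Theorem \ref{thm_filling}, the point is to show that having a filling is a closed condition.

\begin{notat}\label{notat_conditions}
Let $(\rho_\nu,f_\nu)$ be a sequence of pseudoconvex immersions with fillings $(\widehat Z_\nu,F_\nu)$, converging to a pseudoconvex immersion $(\rho,f)$. Fix a torsion-free subgroup $\Gamma'<\Gamma$ of finite index. Let $Z_\nu=\Gamma'\bs\widehat Z_\nu$ and $N'=\Gamma'\bs\widehat N$. We will show that the following conditions hold for large $\nu$, with positive constants $\eta,V,\ell_0$ independent of $\nu$.
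\begin{itemize}
\item[(UC)] \emph{Uniform collar.} The normal exponential map $N'\times[0,\eta]\to Z_\nu$ is an embedding.
\item[(BV)] \emph{Bounded volume.} The volume of $Z_\nu$ is at most $V$.
\item[(NC)] \emph{No collapse.} Every non-trivial element of $\Gamma'$ moves every point of $\widehat Z_\nu$ by at least $\ell_0$.
\end{itemize}
\end{notat}

\section{The hypersurface of a surgery structure}\label{sect_hypersurface}

\begin{prop}\label{prop_hypersurface}
Let $(\sigma_t)_{t\in[0,1]}$ be a path of surgery structures starting at $\sigma_0$. There are a constant $C$, a path of pseudoconvex immersions $(\rho_t,f_t)$ of a manifold $\widehat N$, and manifolds $O_t$ modelled on $(G,\cHC)$, such that:
\begin{enumerate}
\item The boundary of $O_t$ consists of $M(\sigma_t)$, at infinity, and of $N=\Gamma\bs\widehat N$. Each component of $O_t$ meets $N$.
\item The manifold $O_t$ has a $\Gamma$-cover with a $\rho_t$-equivariant developing map, which extends $f_t$ on its outer side.
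\item The manifold $O_t$ is the union of a compact set and of the disjoint closed sets $Y_{j,t}\cap\{\psi\geq C+1\}$.
\item The pair $(\rho_0,f_0)$ has a filling.
\end{enumerate}
\end{prop}

\begin{proof}
We drop the index $t$. All the choices below are made continuously in $t$, and the constants are uniform because $[0,1]$ is compact.

\medskip\noindent\emph{First step: a collar.}
By a partition of unity, choose an $\mathrm{Ad}\,\rho$-equivariant map $\mathcal A$ from $\widehat M(\sigma)$ to the Lie algebra of $G$, such that the vector field $\mathcal A(x)$ points into $\HC$ at $\Dev(x)$. The map $(x,s)\mapsto\exp(s\mathcal A(x))\Dev(x)$ defines a $(G,\cHC)$-structure on a neighborhood $W$ of $M(\sigma)\times\{0\}$ in $M(\sigma)\times[0,\infty[$. Along the $j$-th end, a neighborhood of $M(\sigma)$ in $W$ is canonically identified with an open subset of $Y_j$.

Choose $C_0$ such that $\psi<C_0-1$ on all the disks $\Delta_j$. We also ask that, for $t=0$, the sets $Y_j\cap\{\psi\geq C_0-1\}$ lie inside the neighborhoods of Definition \ref{defn_gf}. Extend the functions $r$ of the models to a defining function $r$ of $M(\sigma)$ in $W$.

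\medskip\noindent\emph{Second step: the outer region.}
Let $\kappa:\RR\to\RR$ be the smooth function that vanishes on $]-\infty,0]$ and satisfies $\kappa'(x)=e^{x-1/x}$ for $x>0$. We have $\kappa''\geq\kappa'$. For $C\geq C_0$ and $\epsilon>0$, consider on $Y_j$ the function
\[\varphi=\kappa\Big(2+\frac r\epsilon\Big)+\kappa(\psi-C).\]
Where $\psi\leq C_0$, the inequality $\varphi\geq\kappa(1)$ means $r\geq-\epsilon$. So, for small $\epsilon$, we can glue along $\{C_0-1<\psi<C_0\}$ the following pieces:
\begin{itemize}
\item the collar $\{r\geq-\epsilon\}$ of the relatively compact part of $M(\sigma)$ obtained by removing $\{\psi\geq C_0\}$ from each end;
\item the sets $\{\psi>C_0-1,\ \varphi\geq\kappa(1)\}\subset Y_j$.
\end{itemize}
Let $O(\epsilon,C)$ be the result. Let $N(\epsilon,C)$ be the subset where $r=-\epsilon$ in the first piece and $\varphi=\kappa(1)$ in the others. It is compact, since $\psi\leq C+1$ on it, and it is disjoint from $M(\sigma)$.

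\medskip\noindent\emph{Third step: pseudoconvexity.}
Let $C$ stay bounded and $\epsilon$ be small. The level $\{r=-\epsilon\}$ in the first piece is smooth and strictly pseudoconvex, because $\dHC$ is. On $\{\varphi=\kappa(1)\}$ we have
\[d\varphi=\lambda_1\,dr+\lambda_2\,d\psi,\qquad
L_\varphi\geq\lambda_1\Big(L_r+\frac1\epsilon|\partial r|^2\Big)+\lambda_2L_\psi,\]
where $\lambda_1=\frac1\epsilon\kappa'(2+\frac r\epsilon)$ and $\lambda_2=\kappa'(\psi-C)$ are non-negative and not both zero.

If $\lambda_1=0$, then clearly $d\varphi\neq0$ and $L_\varphi>0$. If $\lambda_1>0$, then $r>-2\epsilon$, so the point is close to the compact set $\partial Y_j\cap\{\psi\leq C+1\}$. Then $d\varphi\neq0$ by Lemma \ref{lemma_model}. Moreover $L_r+\frac1\epsilon|\partial r|^2>0$, because $L_r$ is positive on $\ker\partial r$.

Hence $N(\epsilon,C)$ is a smooth, closed, strictly pseudoconvex hypersurface, with $O(\epsilon,C)$ on its outer side. Being a compact regular level set, it varies by an isotopy with $t$, $\epsilon$ and $C$.

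Take $C=C_0$ and $\epsilon$ small, and set $O_t=O(\epsilon,C)$. Its $\Gamma$-cover is built in the same way from $\widehat M(\sigma_t)$ and the spaces $\Gamma\times_{\langle\gamma_j\rangle}\widetilde Y_j$. Restricting the developing map gives $f_t$. Each component of $O_t$ meets $N$, since $Y_j$ is connected and $\varphi$ vanishes on $\{\psi=0\}$. This proves the first three points.

\medskip\noindent\emph{Fourth step: the initial filling.}
For $t=0$ and small $\epsilon$, the set $O(\epsilon,C)$ embeds in $\Gamma\bs(\HC\cup\Omega_\Gamma)$, and the closure of its complement is a compact subset of $\Gamma\bs\HC$. Let $\widehat Z(\epsilon,C)\subset\HC$ be the preimage of this compact set. These domains grow when $\epsilon$ decreases and when $C$ increases. By doing these two moves alternately we exhaust $\HC$, and by the third step the domains vary by an isotopy during this process. So the inclusions between them are homotopy equivalences, and each of them is contractible. Thus $\widehat Z(\epsilon,C_0)$ is a filling of $(\rho_0,f_0)$.
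\end{proof}

\section{Uniformization along a deformation: Proof}\label{sect_proof}
In this section we admit the conditions (UC), (BV) and (NC).

\begin{proof}[Proof of Theorem \ref{thm_filling}]
We show that the set of parameters having a filling is open and closed.

Let $(\widehat Z,F)$ be a filling for the parameter $t_0$. Extend $F$ to the manifold $\widehat Z^+$ obtained by adding a thin outer collar. For $t$ close to $t_0$, Lemma \ref{lemma_ET} gives a $\rho_t$-equivariant immersion $F_t$ of $\widehat Z^+$. The map $f_t$ lifts uniquely by $F_t$ to an equivariant embedding of $\widehat N$ close to the inclusion. Its image bounds a copy of $\widehat Z$, which is a filling of $(\rho_t,f_t)$.

Consider now a sequence as in Notation \ref{notat_conditions}. The metrics on the collars given by (UC) are determined by the maps $f_\nu$, so they converge. The map $F_\nu$ is injective on each geodesic of the interior of $\widehat Z_\nu$, so the geodesic loops in the interior of $Z_\nu$ are homotopically non-trivial. By (NC), the injectivity radius is then bounded below at distance at least $\frac\eta2$ from the boundary. By (BV), the diameters of the $Z_\nu$ are bounded.

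We can thus apply the Cheeger--Gromov compactness theorem (see \cite{Kod} for manifolds with boundary). The convergence is smooth, since the metrics are locally symmetric and converge on the collars. After extraction, we obtain a compact complex hyperbolic manifold $Z$ with boundary $N'$, and diffeomorphisms $h_\nu:Z\to Z_\nu$ equal to the identity on a collar, such that the pulled back metrics converge to the metric of $Z$.

The universal cover $\widehat Z$ of $Z$ is contractible, and one of the $h_\nu$ identifies its boundary with $\widehat N$. By Lemma \ref{lemma_connected}, $\widehat N$ is connected. Hence each $h_\nu$ has a lift $\hat h_\nu$ which is the identity on $\widehat N$, and $\widehat Z$ has a developing map $F$ that extends $f$.

Let $\gamma\in\Gamma$. By the Arzel\`a--Ascoli theorem, a subsequence of $\hat h_\nu^{-1}\gamma\hat h_\nu$ converges to an isometry of $\widehat Z$ that acts as $\gamma$ on $\widehat N$. Such an isometry is unique, so we get an action of $\Gamma$ on $\widehat Z$. It is proper and cocompact, because the action of $\Gamma'$ is. The identity $F\circ\gamma=\rho(\gamma)\circ F$ holds near $\widehat N$, hence everywhere. So $(\widehat Z,F)$ is a filling of $(\rho,f)$.
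\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_global}]
Apply Proposition \ref{prop_hypersurface} to a path from $\sigma_0$ to $\sigma=\sigma_1$. By Remark \ref{rem_gf} and Theorem \ref{thm_filling}, the pair $(\rho,f_1)$ has a filling $\widehat Z$. Glue $\Gamma\bs\widehat Z$ to $O_1$ along $N$. We obtain a connected orbifold $Q^\circ$ modelled on $(G,\cHC)$. Its holonomy is the composition of a surjection $\pi_1^{\mathrm{orb}}(Q^\circ)\to\Gamma$ with $\rho$.

The orbifold $Q^\circ$ contains the complement of a compact set in each $Y_j$, so we can complete the elliptic models. This gives an orbifold $\overline Q$ with boundary $\overline M(\sigma)$ and holonomy group $\rho(\Gamma)$. It is the union of a compact set $K$ and of the sets $Y_j\cap\{\psi>C+2\}$ for the parabolic models.

Its interior $Q$ is complete. Indeed, a Cauchy sequence has a subsequence in $K$ or in one parabolic piece. In the first case it accumulates at a point of $K$, which is not on the boundary because the boundary is at infinite distance. In the second case it converges because $\langle\rho(\gamma_j)\rangle\bs\HC$ is complete. A complete complex hyperbolic orbifold is the quotient of $\HC$ by its holonomy group \cite[Chapter 13]{Thu}. So $\rho(\Gamma)$ is discrete and $Q=\rho(\Gamma)\bs\HC$.

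The developing map of $\overline Q$ is a local homeomorphism to $\cHC$ which is bijective on the interior. Hence it is injective. Its image is a set $\HC\cup\Omega'$ on which $\rho(\Gamma)$ acts properly, so $\Omega'\subset\Omega_{\rho(\Gamma)}$.

Suppose that there is a point $\xi\in\Omega_{\rho(\Gamma)}\setminus\Omega'$. The preimage of $K$ is closed in $\HC\cup\Omega_{\rho(\Gamma)}$, so it misses a small half-ball around $\xi$. The interior of this half-ball lies in one component of the preimage of a parabolic piece. Up to an element of $G$, this component is a component of $\Phi_j(\widetilde Y_j\cap\{\psi>C+2\})$. The only point of its closure outside $\HC\cup\Omega'$ is a parabolic fixed point of $\rho(\Gamma)$, which cannot be $\xi$. Therefore $\Omega'=\Omega_{\rho(\Gamma)}$. This gives the uniformization, and the decomposition of $\overline Q$ shows that $\rho(\Gamma)$ is geometrically finite.

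At last, the interior of $Q^\circ$ is the quotient by $\rho(\Gamma)$ of the complement of a locally finite union of disjoint complex geodesics. The kernel of its holonomy is thus generated by the meridians of these geodesics. Their images in $\Gamma$ are conjugates of the elements $\gamma_j^{\pm n_j}$, which gives the kernel of $\rho$.
\end{proof}

\begin{rem}
The construction of $Q^\circ$ does not use that $\sigma$ is non-singular. In particular, every cone structure in the path component of $\sigma_0$ is the boundary at infinity of a complex hyperbolic cone orbifold, whatever its angles.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm_local}]
Let $\mathcal R$ be the set of tuples $(\rho,[e_1],\dots,[e_k])$ such that, for each $j$, the point $[e_j]\in\CC\mathbb P^2$ is fixed by $\rho(\gamma_j)$, and either $e_j$ is positive or $\rho(\gamma_j)$ is unipotent. This set is semi-algebraic, hence locally path connected. It contains the point $x_0$ given by the inclusion and the points $\xi_j$.

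The exponential map of $G$ is a local diffeomorphism at nilpotent elements, so $\rho(\gamma_j)$ has a continuous logarithm near $x_0$. This logarithm has a unique lift $X_j\in\mathfrak u(2,1)$ with $X_je_j=0$. Keeping the vectors $v_j$ of $\sigma_0$, we obtain models that depend continuously on the point of $\mathcal R$. By Proposition \ref{prop_lift}, every point of $\mathcal R$ close to $x_0$ comes from a surgery structure joined to $\sigma_0$ by a path.

The point $\xi_j$ is the only fixed point of $\gamma_j$ in $\CC\mathbb P^2$. So, if $\rho$ is close to the inclusion, every point of $\mathcal R$ above $\rho$ is close to $x_0$. If $\rho(\gamma_j)$ is not unipotent, take for $e_j$ a positive eigenvector. In the elliptic case, take the one corresponding to the rotation number $\pm\frac{p_j}{n_j}$. The eigenvalues of $X_j$ are small, so the numbers $(\theta_1,\theta_2)$ of the model are then the type of $\rho(\gamma_j)$. All the models are thus non-singular, and we conclude by Theorem \ref{thm_global} and Proposition \ref{prop_slopes}.
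\end{proof}

\section{Surgeries on the Whitehead link complement}\label{sect_wlc}

\subsection{The groups}
Let $S,T\in\mathrm{SU}(2,1)$ be regular elliptic elements of order 3. Let $A=ST$ and $U=S^{-1}T$, with traces $z$ and $w$. We use the following known facts.
\begin{enumerate}
\item[(a)] \cite[Section 4]{Aco19} The pair $(z,w)$ is a local coordinate on the character variety at the irreducible points where
\[(|z|^2+|w|^2-3)^2<4\big(2\,\mathrm{Re}(z^3+w^3)+|zw|^2-6|z|^2-6|w|^2+9\big).\]
For $z=3$ and $w$ real, this reads $w^3(w-8)<0$.
\item[(b)] \cite{PW} Let $\alpha_{\lim}=\arccos\sqrt{3/8}$. For $\alpha\in\,]0,\alpha_{\lim}]$, the Parker--Will group $\Gamma(\alpha)$ with $z=3$ and $w=8\cos^2\alpha$ is discrete and isomorphic to $\ZZ/3\ZZ*\ZZ/3\ZZ$, and $A$ is horizontal unipotent. It has a Ford domain centred at the fixed point of $A$, with finitely many faces modulo $A$. For $\alpha<\alpha_{\lim}$, the element $U$ is loxodromic and the closure of the domain meets the limit set only at its centre. For $\alpha=\alpha_{\lim}$, the element $U$ is horizontal unipotent, the closure also contains fixed points of conjugates of $U$, and the group uniformizes $WLC$.
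\item[(c)] \cite{PWX,Aco19} For $n\geq4$, the group $\Gamma_n$ with $z=3$ and $w=1+2\cos\frac{2\pi}n$ has presentation $\langle S,T\mid S^3,T^3,U^n\rangle$, with $U$ of type $(\frac1n,-\frac1n)$ and $A$ horizontal unipotent. It uniformizes the surgery of $WLC$ of slope $\frac1{n-3}$. It has a Dirichlet domain whose closure meets the limit set only at fixed points of conjugates of $A$.
\item[(d)] \cite{PW,Aco19,Aco19b} Each of the unipotent elements above preserves a horotube contained in the set of discontinuity. Hence it acts cocompactly on the limit set minus its fixed point.
\end{enumerate}

\begin{lemma}\label{lemma_wlc_gf}
The groups $\Gamma(\alpha)$ and $\Gamma_n$ satisfy the hypotheses of Theorem \ref{thm_local}. Their cusps are $A$ and $U$ for $\Gamma(\alpha_{\lim})$, and $A$ for the other groups.
\end{lemma}
\begin{proof}
The non-trivial elements of finite order fix no point of $\dHC$. So the action on the set of discontinuity is free, and the parabolic subgroups are torsion-free. They are cyclic, since the abstract groups are word hyperbolic. By Remark \ref{rem_gf}, it remains to show that the convex core is compact outside horoballs centred at the listed cusps.

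The domain is given by the inequalities $|\langle x,o\rangle|\leq|\langle x,\gamma o\rangle|$ for all $\gamma$, where $[o]$ is its centre. Let $[x_i]$ be a sequence in the domain and in the convex hull of the limit set. In the Ford case, by (d), we can extract and translate by powers of $A$ so that the sequence either enters every horoball at $[o]$, or stays away from $[o]$.

So it is enough to treat a sequence converging to a limit point $[\xi]\neq[o]$. The vector $\xi$ is fixed by a unipotent $P$ conjugate to one of the listed cusps. For all $m\in\ZZ$,
\[\frac{|\langle P^mx_i,o\rangle|}{|\langle P^mx_i,\xi\rangle|}\geq\frac{|\langle x_i,o\rangle|}{|\langle x_i,\xi\rangle|}\longrightarrow\infty .\]
Hence $[P^mx_i]\to[\xi]$ uniformly in $m$. By (d), the part of the convex hull outside a horoball at $[\xi]$ is relatively compact in $\cHC\setminus\{[\xi]\}$ modulo $P$. So $[x_i]$ enters every horoball at $[\xi]$.
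\end{proof}

\subsection{The surgeries}
\begin{thm}\label{thm_wlc}
\begin{enumerate}
\item There is $\delta>0$ such that the surgery of $WLC$ on both cusps, with any two rational slopes in $]0,\delta[$, is uniformizable.
\item For every $n\geq4$, the surgery of $WLC$ of slope $\frac1{n-3}$ on one cusp has an open interval of slopes on its remaining cusp for which all the surgeries are uniformizable.
\item For every $\alpha\in\,]0,\alpha_{\lim}[$, the group $\Gamma(\alpha)$ uniformizes the surgery of $WLC$ of slope $-\frac13$ on one cusp.
\end{enumerate}
\end{thm}

\begin{proof}
We first notice that an elliptic element close to a horizontal unipotent has $\theta_1\theta_2<0$. Otherwise, normalize its small logarithm $X$ to vanish on the negative eigenvector, and let $H=iX$. The form $\langle Hx,x\rangle$ is then semi-definite, and this would pass to the nilpotent limit. But in the limit this form vanishes at $x=Hv$ for every $v$, so $H^2=0$, which is false.

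Let $p,q$ be coprime positive integers with $\frac pq$ small. A matrix of determinant $1$ with eigenvalues close to $1$ and proportional to $(e^{-2i\pi p/q},1,e^{2i\pi/q})$ has trace close to $3$. By (a), we can give such traces to $A$ and to $U$ independently, by a small deformation of $\Gamma(\alpha_{\lim})$. By the previous paragraph, the corresponding type is $(-\frac pq,\frac1q)$. By Lemma \ref{lemma_wlc_gf} and Theorem \ref{thm_local}, the deformed group uniformizes the surgery along the curves $q_jc_j+p_jd_j$, for $j=1,2$. These curves are identified in \cite[Section 4]{Aco19}: their slopes are $\frac{p_j}{q_j-3p_j}$. This proves the first point.

For the second point, we deform $\Gamma_n$ in the same way while keeping $w$ fixed. The element $U$ keeps its order, so we obtain representations of $\Gamma_n$. They uniformize the surgeries along $qc+pd$ for all small positive $\frac pq$.

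For the third point, apply Theorem \ref{thm_local} to $\Gamma(\alpha)$, with $A$ remaining parabolic. It shows that the manifold at infinity of $\Gamma(\alpha)$ is locally constant on $]0,\alpha_{\lim}[$, hence constant. Applied to $\Gamma(\alpha_{\lim})$, it shows that this manifold is the surgery along the curve $d$ of the cusp $U$. This is the peripheral curve with trivial holonomy, and its slope is $-\frac13$ by \cite[Section 4]{Aco19}.
\end{proof}

It remains to check the three conditions. From now on we use Notation \ref{notat_conditions}.

\section{Uniform collar (UC)}\label{sect_UC}
We show that two sheets of the boundary cannot come close to each other through the filling. The argument is in the spirit of Frankel's theorem \cite{Fra}: the second variation is averaged over a complex line.

Push $f_\nu$ by a distance $s$ along its inner normal in $\HC$. Since $f_\nu\to f$ and the action on $\widehat N$ is cocompact, there is $\eta>0$ such that the following holds for large $\nu$. The resulting map $\widehat N\times[0,2\eta]\to\HC$ is an immersion, and each level of $s$ is strictly pseudoconvex, with inner side where $s$ is larger.

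\begin{prop}
The normal exponential map $E$ of $\partial Z_\nu$ is defined and injective on $N'\times[0,2\eta[$. In particular, (UC) holds.
\end{prop}
\begin{proof}
Let $s_0>0$ be the largest number such that $E$ is defined and injective on $N'\times[0,s_0[$, and suppose that $s_0<2\eta$. By compactness, $E$ extends to $N'\times[0,s_0]$. It is an immersion, by the choice of $\eta$.

The set $E(N'\times[0,s_0[)$ is open and contains $\partial Z_\nu$. It contains no point $E(x,s_0)$, since otherwise $E(x,s)$ would have two preimages for $s$ slightly less than $s_0$. If $E$ were injective on $N'\times\{s_0\}$, it would therefore be defined and injective a little beyond $s_0$. So there are $x_1\neq x_2$ such that $E(x_1,s_0)=E(x_2,s_0)$ is an interior point $m$.

The two local inverses of $E$ define functions $s_1,s_2$ near $m$, with unit gradients. The sets $\{s_1<s_0\}$ and $\{s_2<s_0\}$ are disjoint. Hence $ds_1=-ds_2$ at $m$, and $s_2\geq s_0$ on the hypersurface $\{s_1=s_0\}$. So $s_1+s_2$ has a critical point at $m$, and its Hessian is non-negative on $\ker ds_1$. In particular, $L_{s_1}+L_{s_2}\geq0$ on the complex line contained in $\ker ds_1$.

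On the other hand, each level $\{s_i=s_0\}$ is strictly pseudoconvex with inner side $\{s_i>s_0\}$. So both $L_{s_1}$ and $L_{s_2}$ are negative on this line, which is a contradiction.
\end{proof}

\section{Bounded volume (BV)}\label{sect_BV}

\begin{prop}
The volumes of the $Z_\nu$ converge. In particular, (BV) holds.
\end{prop}
\begin{proof}
The manifold $Z_\nu$ is aspherical with fundamental group $\Gamma'$, so its Euler characteristic does not depend on $\nu$. The Euler form of $\HC$ is $c$ times the volume form, for a constant $c>0$. The Gauss--Bonnet--Chern formula \cite{Che} gives
\[\chi(Z_\nu)=c\,\mathrm{vol}(Z_\nu)+\int_{N'}\beta_\nu ,\]
where $\beta_\nu$ is a universal expression in the curvature tensor and the second fundamental form of the boundary. It only depends on the 2-jet of $f_\nu$, so the integrals converge.
\end{proof}

\section{No collapse (NC)}\label{sect_NC}
A short geodesic has a tube of large volume in dimension 4, as in Burger and Schroeder \cite{BS}. The boundary of $Z_\nu$ is not convex and $\rho_\nu$ need not be discrete, so we must also check that the tube fits in $Z_\nu$.

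\begin{notat}
For $g\in G$ loxodromic and $\mu>0$, let $\mathcal T_\mu(g)$ be the set of points $x\in\HC$ such that $d(x,g^jx)<\mu$ for some $j\neq0$.
\end{notat}

\begin{lemma}\label{lemma_tube}
Fix $\mu\in\,]0,1[$. The volume of $\langle g\rangle\bs\mathcal T_\mu(g)$ tends to infinity when the translation length of $g$ tends to $0$.
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the complex geodesic containing the axis of $g$, and let $\pi$ be the orthogonal projection to $\mathcal L$. Given an integer $R$, take points $u_1,\dots,u_R\in\mathcal L$ at distances $1,\dots,R$ from the axis. The element $g$ acts on $\mathcal L$ as a translation, so it moves each $u_i$ by less than $\frac\mu2$ if its length is small enough.

The function $\min_{j\neq0}d(x,g^jx)$ is unbounded on $\pi^{-1}(u_i)$, so it equals $\frac\mu2$ at some point $x_i$ of this fibre. The open ball of radius $\frac\mu4$ around $x_i$ lies in $\mathcal T_\mu(g)$ and embeds in the quotient. These $R$ balls have disjoint images, because the distance from $\pi(x)$ to the axis is a $g$-invariant and $1$-Lipschitz function of $x$.
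\end{proof}

We choose $\mu<\min(1,\frac\eta{10})$ such that, for large $\nu$:
\begin{enumerate}
\item[(i)] a point of $\widehat Z_\nu$ within $\frac\eta2$ of the boundary is moved by more than $\mu$ by every non-trivial element of $\Gamma'$;
\item[(ii)] at any other point, the elements of $\Gamma'$ that move it by less than $\mu$ generate a virtually nilpotent group.
\end{enumerate}
The first point is possible because the collars of (UC) converge. The second one follows, after rescaling, from the local Margulis lemma \cite{KW}: if the Ricci curvature is at least $-3$ on a relatively compact unit ball of a 4-manifold, then the loops in a concentric ball of some universal radius generate a virtually nilpotent subgroup of the fundamental group of the unit ball.

Recall also that $\Gamma'$ is torsion-free and word hyperbolic. So its virtually nilpotent subgroups are cyclic, and its maximal cyclic subgroups are malnormal.

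\begin{prop}
The condition (NC) holds.
\end{prop}
\begin{proof}
We drop the index $\nu$. Let $\ell$ be the minimum of $d(x,\gamma x)$ for $x\in\widehat Z$ and $\gamma\in\Gamma'\setminus\{1\}$. We may suppose that $\ell<\mu$. Choose $x$ and $\gamma$ realizing the minimum. By (i), a shortest path from $x$ to $\gamma x$ is an interior geodesic. By minimality, its translates by $\langle\gamma\rangle$ form a geodesic line $\Lambda$. So $g=\rho(\gamma)$ is loxodromic, with axis $F(\Lambda)$ and translation length $\ell$. Let $\mathcal T=\mathcal T_\mu(g)$.

\medskip\noindent\emph{The tube lifts to $\widehat Z$.}
Let $u\in\mathcal T$, with $d(u,g^ju)<\mu$. Let $u(s)$ be the perpendicular segment from the axis to $u$. The displacement of $g^j$ is convex and minimal on the axis, so it is less than $\mu$ along this segment. Lift the segment by $F$ to a path $\tilde u(s)$ starting on $\Lambda$.

As long as $\tilde u(s)$ is at distance at least $\frac\eta2$ from the boundary, the segment $[u(s),g^ju(s)]$ lifts to a segment starting at $\tilde u(s)$. Its other end is $\gamma^j\tilde u(s)$, by continuity, since this holds on $\Lambda$. Hence $d(\tilde u(s),\gamma^j\tilde u(s))<\mu$. By (i), the path $\tilde u$ never comes to distance $\frac\eta2$ of the boundary, so the whole segment lifts.

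The normal exponential map of $\Lambda$ thus defines a section $\Theta:\mathcal T\to\widehat Z$ of $F$, with $\Theta\circ g=\gamma\circ\Theta$. Each point of its image is moved by less than $\mu$ by a non-trivial power of $\gamma$.

\medskip\noindent\emph{The tube embeds in $Z$.}
Suppose that $\Theta(u)=h\,\Theta(u')$, with $h\in\Gamma'$. By (ii), a non-trivial power of $\gamma$ and a non-trivial power of $h\gamma h^{-1}$ lie in the same cyclic group. By malnormality, $h$ belongs to the maximal cyclic subgroup containing $\gamma$. So $\rho(h)$ commutes with $g$, and preserves $\mathcal T$ and the axis.

The sections $\Theta$ and $h\circ\Theta\circ\rho(h)^{-1}$ of $F$ agree at $u$. Since $\mathcal T$ is connected, they agree everywhere. Hence $h$ translates $\Lambda$, and it is a power of $\gamma$ by the minimality of $\ell$.

Therefore $\langle g\rangle\bs\mathcal T$ embeds in $Z$ by a local isometry. By (BV), its volume is at most $V$. Lemma \ref{lemma_tube} then gives a lower bound for $\ell$ that only depends on $\mu$ and $V$.
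\end{proof}

\end{document}
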